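# A short proof of the classification of commutators on $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dosev, Johnson and Schechtman proved that an operator on $L_p[0,1]$, $1\le p<\infty$, fails to be a commutator exactly when it is a nonzero multiple of the identity plus a member of the largest ideal. We give a short, self-contained proof, which is the same for every $p$ and includes the existence of the largest ideal. The main new step uses a weighted shift to show that every operator with a compact compression is a commutator. This removes all need for the structure theory of subspaces of $L_p$.

## 1. Introduction

Throughout, $1\le p<\infty$ and $L_p=L_p[0,1]$. Scalars may be real or complex. We write $\mathcal L(X)$ for the bounded operators on a Banach space $X$, and $\cong$ for isomorphism. Splitting $[0,1]$ into countably many intervals shows that $L_p\cong\ell_p(L_p)$. Put
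$$\mathcal M=\{T\in\mathcal L(L_p):\ CTD\ne I\text{ for all }C,D\in\mathcal L(L_p)\}.$$
A *commutator* is an operator $[U,V]=UV-VU$. A *compression* of $T\in\mathcal L(X)$ is an operator $BTA$, where $A,B\in\mathcal L(X)$ and $BA=I$.

**Theorem.** *The set $\mathcal M$ is the largest proper two-sided ideal of $\mathcal L(L_p)$, and it is closed. For $T\in\mathcal L(L_p)$ the following are equivalent.*

- (a) *$T$ is a commutator.*
- (b) *$T-\lambda I\notin\mathcal M$ for every scalar $\lambda\neq0$.*
- (c) *$T$ has a compact compression.*

### Previous results

The implication (a)⇒(b) follows from a theorem of Wintner [14] and Wielandt [13]. Commutators were classified on Hilbert space by Brown and Pearcy [3], on $\ell_p$ for $1<p<\infty$ by Apostol [2], on $\ell_1$ by Dosev [4], and on $\ell_\infty$ by Dosev and Johnson [5]. Anderson and Stampfli [1] approached the Hilbert space case through compressions. That $\mathcal M$ is the largest ideal has long been known; see [7, 9] and the unified treatment in [10].

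The equivalence (a)⇔(b) is the main theorem of Dosev, Johnson and Schechtman [6, Theorem 1.4]. Theirs is the only proof I know of for $p\ne2$. It combines commutator criteria from [4, 5] with two structure theorems. One of these says that, for $p<2$, every member of $\mathcal M$ has a compact *restriction* to a complemented copy of $L_p$. Their proofs use a difficult stabilization theorem for sign embeddings, complementation results from [9], and the Gamlen–Gaudet theorem. The case $p=1$ uses Kalton's representation theorem and results of Rosenthal, and $p>2$ follows by duality. Recent work on the trace class [8] also goes through small restrictions.

### What is new

We deduce the theorem, by a little algebra, from two propositions.

**Proposition A.** *If $X\cong\ell_p(X)$, then every operator on $X$ that has a compact compression is a commutator.*

**Proposition B.** *Every operator on $L_p$ has a compression $\lambda I+K$ with $\lambda$ a scalar and $K$ compact.*

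Proposition A and the resulting proof of the theorem are the contributions of this paper. Proposition A concerns only one corner of a $2\times2$ operator matrix, whereas a compact restriction requires control of a whole column. A corner is much easier to control. Proposition A also covers both cases, $T\in\mathcal M$ and $T\notin\mathcal M$, which needed separate commutator constructions in [6].

Proposition B is a variant of the Enflo–Maurey argument for the primarity of $L_p$ [11], and we prove it in full. Beyond basic functional analysis and martingale convergence, the only result used without proof is Lyapunov's convexity theorem: *the range of a finite atomless $\mathbb R^m$-valued measure is convex.*

## 2. Proof of Proposition A

Producing commutators from shifts is classical; see [2, 4, 5]. The change here is to use a weight for which convolution is bounded. Such weights are familiar from the theory of strictly cyclic shifts [12].

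Let $w_n=(n+1)^2$ for $n\ge0$. Then
$$w_{k+n}\le w_kw_n,\qquad w_{k+n}\le2(w_k+w_n),\qquad \sum_n w_n^{-1}<2 .$$
Let $Z$ be the space of sequences $x=(x_n)_{n\ge0}$ in $X$ with
$$\|x\|=\Big(\sum_n w_n^p\|x_n\|^p\Big)^{1/p}<\infty .$$
Rescaling the coordinates shows that $Z$ is isometric to $\ell_p(X)$. Define
$$Lx=(x_1,x_2,\dots),\qquad Rx=(0,x_0,x_1,\dots),\qquad P_0x=(x_0,0,0,\dots).$$
Then $LR=I$, $RL=I-P_0$, $\|L\|\le1$ and $\|R^k\|\le w_k$.

**Lemma.** *For every $S\in\mathcal L(Z)$ there is $V\in\mathcal L(Z)$ with $S-LSR=[L,V]$.*

*Proof.* Define $C:X\to Z$ by $Cy=S(y,0,0,\dots)$, and write $Cy=(C_ky)_{k\ge0}$. Since $\|C_k\|\le\|C\|/w_k$ and $\|x_n\|\le\|x\|/w_n$ for $x\in Z$, we have
$$\sum_k\|C_k\|\le2\|C\|,\qquad \sum_n\|x_n\|\le2\|x\|.$$
Define the convolution
$$(Wx)_m=\sum_{k+n=m}C_kx_n .$$
It satisfies
$$w_m\|(Wx)_m\|\le 2\sum_{k+n=m}w_k\|C_kx_n\|+2\sum_{k+n=m}\|C_k\|\,w_n\|x_n\| .$$
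Take $\ell_p$-norms in $m$, using the triangle inequality over $n$ in the first sum and over $k$ in the second. This gives
$$\|Wx\|\le2\sum_n\|Cx_n\|+2\sum_k\|C_k\|\,\|x\|\le8\|C\|\,\|x\| ,$$
so $W\in\mathcal L(Z)$.

The coordinate $(RWLx)_m$ is the sum defining $(Wx)_m$ with the term $n=0$ omitted. Hence
$$[L,RW]=W-RWL=SP_0 .$$
Also,
$$[L,SR]=LSR-SRL=LSR-S+SP_0 .$$
Subtracting, we see that $V=RW-SR$ works. ∎

*Proof of Proposition A.* Suppose that $BA=I$ and $BTA$ is compact. Then $\Pi=AB$ is a projection whose range $AX$ is isomorphic to $\ell_p(X)$, and $\Pi T\Pi$ is compact. Being a commutator is invariant under similarity. So we may regard $T$ as acting on the $\ell_p$-sum
$$N\oplus X_1\oplus X_2\oplus\cdots,$$
where $N=\ker\Pi$, each $X_n$ is an isometric copy of $X$, and $\Pi$ is the coordinate projection onto $X_1\oplus X_2\oplus\cdots$.

Let $\Pi_n$ be the coordinate projection onto $X_n\oplus X_{n+1}\oplus\cdots$. These contractions tend to $0$ pointwise, hence uniformly on compact sets. Therefore
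$$\|\Pi_nT\Pi_n\|\le\|\Pi_n(\Pi T\Pi)\|\to0 .$$
Choose even integers $n_1<n_2<\cdots$ with $\|\Pi_{n_k}T\Pi_{n_k}\|\le2^{-k}$.

Now regroup the summands. For $k\ge1$, take $X_{n_k}$ as the $k$th coordinate. Collect $N$ and all the remaining $X_n$ into the zeroth coordinate. Infinitely many $X_n$ remain, so the zeroth coordinate space is isomorphic to $N\oplus\ell_p(X)\cong X$. Identify it with $X$, and divide the $k$th coordinate by $w_k$.

This makes $T$ similar to an operator on $Z$, still denoted by $T$, such that
$$\|Q_kTQ_k\|\le2^{-k}\qquad(k\ge1),$$
where $Q_k$ is the projection onto the coordinates $k,k+1,\dots$. Since $L^k=L^kQ_k$ and $R^k=Q_kR^k$, we get $\|L^kTR^k\|\le2^{-k}w_k$ for $k\ge1$. Thus
$$S=\sum_{k\ge0}L^kTR^k$$
converges in norm, and $T=S-LSR$. By the lemma, $T$ is a commutator. ∎

## 3. Proof of Proposition B

Following Enflo and Maurey [11], we reduce $T$ to a multiplication operator and then make the multiplier constant. Random blocks of Haar functions are a standard tool for such reductions; see [10].

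Write $\langle f,g\rangle=\int_0^1fg$, and let $\mathbb E_{\mathcal F}$ denote conditional expectation. Let $\Delta_{n,i}$, $1\le i\le2^n$, be the dyadic intervals of length $2^{-n}$, and let $\mathcal D_n$ be the algebra they generate. The Haar function $h_{n,i}$ equals $1$ on the left half of $\Delta_{n,i}$, $-1$ on the right half, and $0$ elsewhere. A *step function* is a function that is $\mathcal D_n$-measurable for some $n$. Hölder's inequality gives
$$|\langle Th_{n,i},h_{n,j}\rangle|\le2^{-n}\|T\|\qquad\text{for every }T\in\mathcal L(L_p).\tag{1}$$

**Step 1: subtract a multiplication operator.** Given $T$, put
$$d_n(T)=\sum_i2^n\langle Th_{n,i},h_{n,i}\rangle\,\mathbf 1_{\Delta_{n,i}} .$$
By (1), $\|d_n(T)\|_\infty\le\|T\|$. So $d_n(T)$ converges weak\* to some $g\in L_\infty$ along an infinite set $\mathcal N\subset\mathbb N$. Let $M_g$ be multiplication by $g$, and let $S=T-M_g$. Since $d_n(M_g)=\mathbb E_{\mathcal D_n}g$, every step function $u$ satisfies
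$$\langle d_n(S),u\rangle\to0\qquad(n\to\infty,\ n\in\mathcal N).\tag{2}$$

**Step 2: choose signs at random.** Fix step functions $u,v$ with values $\pm1$. For $r=\sum_i\varepsilon_ih_{n,i}$ with $\varepsilon_i=\pm1$, put
$$e(u,v;r)=|\langle S(ur),v\rangle|+|\langle Su,vr\rangle|+|\langle S(ur),vr\rangle| .$$
We claim that the average over all choices of signs satisfies
$$\operatorname{Ave}_\varepsilon\,e(u,v;r)\to0\qquad(n\to\infty,\ n\in\mathcal N).\tag{3}$$

Each of the first two terms has the form $|\langle f,r\rangle|$ for a fixed $f\in L_1$, namely $f=uS^*v$ or $f=vSu$. Since $|r|=1$ and $\mathbb E_{\mathcal D_n}r=0$,
$$|\langle f,r\rangle|\le\|f-\mathbb E_{\mathcal D_n}f\|_1\to0 .$$

For the third term, take $n$ so large that $u$ and $v$ have constant values $u_i$ and $v_i$ on each $\Delta_{n,i}$. Then
$$\langle S(ur),vr\rangle=\sum_{i,j}\varepsilon_i\varepsilon_ja_{ij},\qquad a_{ij}=u_iv_j\langle Sh_{n,i},h_{n,j}\rangle .$$
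The diagonal part is $\sum_ia_{ii}=\langle d_n(S),uv\rangle$, which tends to $0$ by (2). For the rest, (1) gives $|a_{ij}|\le2^{-n}\|S\|$. Since the $h_{n,j}$ have disjoint supports, we also have
$$\sum_j|a_{ij}|\le\|Sh_{n,i}\|_1\le\|Sh_{n,i}\|_p\le2^{-n/p}\|S\| .$$
The products $\varepsilon_i\varepsilon_j$ with $i<j$ are orthonormal, and $i$ takes $2^n$ values. Hence
$$\operatorname{Ave}_\varepsilon\Big|\sum_{i\ne j}\varepsilon_i\varepsilon_ja_{ij}\Big|^2=\sum_{i<j}|a_{ij}+a_{ji}|^2\le2\sum_{i,j}|a_{ij}|^2\le2\cdot2^{-n/p}\|S\|^2\to0 .$$
This proves (3).

**Step 3: make $S$ compact.** Start with $\mathcal W_0=\{1\}$. Suppose that a finite set $\mathcal W_{k-1}$ of $\pm1$-valued step functions has been defined. By (3), we can choose $n$ and $r_k=\sum_i\varepsilon_ih_{n,i}$ so that every member of $\mathcal W_{k-1}$ is $\mathcal D_n$-measurable and
$$\sum_{u,v\in\mathcal W_{k-1}}e(u,v;r_k)<2^{-k}.$$
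Put $\mathcal W_k=\mathcal W_{k-1}\cup r_k\mathcal W_{k-1}$.

The function $r_k$ takes each of the values $\pm1$ on exactly half of each $\Delta_{n,i}$. So $r_1,r_2,\dots$ are independent symmetric signs, and they generate an atomless $\sigma$-algebra $\mathcal F$. Their finite products form the orthonormal Walsh system $\mathcal W=\bigcup_k\mathcal W_k$. By martingale convergence, $\mathcal W$ has dense span in $L_p(\mathcal F)$, and a function in $L_p(\mathcal F)$ is determined by its pairings with $\mathcal W$.

By construction,
$$\sum_{u,v\in\mathcal W}|\langle Su,v\rangle|\le|\langle S1,1\rangle|+\sum_{k\ge1}2^{-k}<\infty .$$
Each rank-one operator $f\mapsto\langle f,u\rangle v$ has norm one. Therefore
$$K_0f=\sum_{u,v\in\mathcal W}\langle Su,v\rangle\,\langle f,u\rangle\,v$$
defines a compact operator on $L_p(\mathcal F)$. For $u,v\in\mathcal W$ we have $\langle K_0u,v\rangle=\langle Su,v\rangle=\langle\mathbb E_{\mathcal F}Su,v\rangle$. Consequently
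$$\mathbb E_{\mathcal F}Sf=K_0f\qquad(f\in L_p(\mathcal F)).\tag{4}$$

**Step 4: make $g$ constant.** Let $\lambda=\int_0^1g$. Apply Lyapunov's theorem to the atomless vector measure $\nu(\Omega)=(|\Omega|,\int_\Omega g)$ on $\mathcal F$. It shows that every set in $\mathcal F$ splits into two sets in $\mathcal F$ of equal $\nu$-measure. Repeated splitting of $[0,1]$ gives sets $\Omega_{n,i}\in\mathcal F$, nested like the $\Delta_{n,i}$, with
$$|\Omega_{n,i}|=2^{-n},\qquad\int_{\Omega_{n,i}}g=2^{-n}\lambda .$$
They generate a $\sigma$-algebra $\mathcal G\subset\mathcal F$ with $\mathbb E_{\mathcal G}g=\lambda$.

The map $\mathbf 1_{\Delta_{n,i}}\mapsto\mathbf 1_{\Omega_{n,i}}$ extends to a linear isometry $A$ of $L_p$ onto $L_p(\mathcal G)\subset L_p$. Put $B=A^{-1}\mathbb E_{\mathcal G}$. Then $BA=I$ and $BM_gA=\lambda I$. Since $B=B\mathbb E_{\mathcal F}$, (4) gives $BSA=BK_0A$. Thus
$$BTA=\lambda I+BK_0A,$$
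and $BK_0A$ is compact. ∎

## 4. Proof of the theorem

Let $X=L_p$.

**The largest ideal.** By its definition, $\mathcal M$ is stable under multiplication on either side and contains every proper ideal. In particular it contains the compact operators. It does not contain $I$.

We first note that $\lambda I+K\notin\mathcal M$ when $\lambda\ne0$ and $K$ is compact. Indeed, write $X\cong\ell_p(X)$, with coordinate injections $J_n$ and coordinate maps $\pi_n$. Then $\|\pi_nK\|\to0$, so $\pi_n(\lambda I+K)J_n=\lambda I+\pi_nKJ_n$ is invertible for large $n$.

By Proposition B, any $T$ has a compression $\lambda I+K$, and then $I-T$ has the compression $(1-\lambda)I-K$. At least one of $\lambda$ and $1-\lambda$ is nonzero. So $T$ and $I-T$ cannot both lie in $\mathcal M$.

As in [5, Section 5], it follows that $\mathcal M$ is closed under addition. For if $T_1,T_2\in\mathcal M$ and $C(T_1+T_2)D=I$, then both $CT_1D$ and $I-CT_1D=CT_2D$ would lie in $\mathcal M$. Hence $\mathcal M$ is the largest proper ideal. It is closed because the closure of a proper ideal in a unital Banach algebra is proper.

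**(a)⇒(b).** This is Wielandt's argument. Suppose that $[U,V]-\lambda I\in\mathcal M$ with $\lambda\ne0$. Then the nonzero Banach algebra $\mathcal L(X)/\mathcal M$ contains $a,b$ with $ab-ba=1$. By induction,
$$ab^{n+1}-b^{n+1}a=(n+1)b^n\qquad(n\ge0).$$
This identity shows inductively that no power of $b$ vanishes. Taking norms then gives $n+1\le2\|a\|\|b\|$ for all $n$, a contradiction.

**(b)⇒(c).** By Proposition B, there are $A,B$ with $BA=I$ and $BTA=\lambda I+K$, where $K$ is compact. If $\lambda=0$, we are done. Otherwise $T-\lambda I\notin\mathcal M$, and the identity
$$B[T,A]=K-(T-\lambda I)$$
shows that $[T,A]\notin\mathcal M$. So $\{H:[T,H]\in\mathcal M\}$ is a proper subalgebra of $\mathcal L(X)$.

We now use the standard fact that the algebra $\mathcal L(X)\cong\mathcal L(X\oplus X)$ is generated by its idempotents. Indeed,
$$\begin{pmatrix}0&H\\0&0\end{pmatrix}=\begin{pmatrix}I&H\\0&0\end{pmatrix}-\begin{pmatrix}I&0\\0&0\end{pmatrix}$$
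is a difference of idempotents. The same holds for the lower left corner, and products of these two kinds of matrices give the diagonal corners.

Hence some idempotent $P$ satisfies
$$(I-P)TP-PT(I-P)=[T,P]\notin\mathcal M .$$
Replacing $P$ by $I-P$ if necessary, we may assume that $(I-P)TP\notin\mathcal M$. Choose $C,D$ with $C(I-P)TPD=I$, and put $E=PD$ and $F=C(I-P)$. Then
$$FE=0,\qquad FTE=I.\tag{5}$$
Finally, put $G=FT-FT^2EF$. By (5),
$$GE=I,\qquad GTE=FT^2E-FT^2E=0.\tag{6}$$
So $0$ is a compression of $T$.

**(c)⇒(a).** This is Proposition A. ∎

## 5. Remarks

1. The proof gives more than the classification. Every commutator on $L_p$ can be written as $[U,V]$ with $U$ similar to one fixed operator, the shift $L$ of Section 2.

2. Section 4 applies unchanged to every nonzero space $X\cong\ell_p(X)$ that satisfies the conclusion of Proposition B.

3. If $T-\lambda I\notin\mathcal M$ for every $\lambda$, including $0$, the argument always yields (5) and (6). These say that $(x,y)\mapsto Ex+TEy$ has the left inverse $z\mapsto(Gz,Fz)$. So $Y=E(L_p)$ is a copy of $L_p$ on which $T$ is an isomorphism, and $Y\oplus TY$ is a complemented topological direct sum. This recovers [6, Theorem 1.2], for all $1\le p<\infty$.

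4. We neither use nor reprove the compact restriction and stabilization theorems [6, Theorems 1.3 and 3.4]. The same is true of the older description of $\mathcal M$ as the operators that preserve no copy of $L_p$ [7, 9].
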